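\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gL}{\mathfrak L}
\newcommand{\clQ}{\mathcal Q}
\newcommand{\clZ}{\mathcal Z}
\newcommand{\clE}{\mathcal E}
\newcommand{\bfe}{\mathbf e}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\begin{center}
{\Large\bf Characteristic Classes and Elliptic $r$-Matrices.\\[2mm] A Short Proof.}\\[4mm]
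Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Levin, Olshanetsky, Smirnov and Zotov attached a Lax operator and a dynamical
$r$-matrix to each topological type of bundles with a simple structure group
over an elliptic curve. We give a short proof of their $RLL$-relation and of the
classical dynamical Yang--Baxter equation, for all groups and all characteristic
classes. Both relations say that one trilinear form on the Lie algebra is zero.
The form is cyclic, so it is enough to test it on a subbundle that has no
holomorphic sections. The proof needs no special basis, no structure constants
and no Fay identities. We also derive their formula relating characteristic
classes to degrees from a winding number.
\end{abstract}

\tableofcontents

\section{Introduction}

The paper \cite{LOSZ} has a topological part and a Hamiltonian part. We reprove
the principal statement of each. References to its sections follow the arXiv
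text with the title given in \cite{LOSZ}.

\bigskip
\noindent\textbf{1. Characteristic classes.}\\
Let $G$ be a simply-connected simple complex Lie group with center $\clZ$. The
topological type of a $G/\clZ$-bundle over a curve is an element
$\zeta\in\clZ$. Theorem 4.1 of \cite{LOSZ} expresses $\zeta$ through the degree
of a vector bundle. The proof there uses diagrams of \v Cech cochains. In
Section 2 we obtain the formula by lifting one loop. The rest of the paper does
not depend on that section.

\bigskip
\noindent\textbf{2. Integrable systems.}\\
The main result of \cite{LOSZ} is the $r$-matrix structure of the modified
Calogero--Moser system attached to $\zeta$. It consists of the $RLL$-relation and
the classical dynamical Yang--Baxter equation (Propositions 7.1 and 7.2 there,
Theorem \ref{main} below). The original proof passes to the generalized sin
basis (GS-basis) and computes its structure constants. It then treats four tensor
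structures for the first relation and two for the second, and ends each
computation with a Fay identity.

Several other approaches are known. For $\zeta=1$ the $r$-matrix is Felder's, up
to a gauge transformation; see \cite{EV}. Etingof and Schiffmann \cite{ES}
obtained twisted elliptic solutions from traces of intertwiners for affine
algebras. Feh\'er and Pusztai \cite{FP} solved the equation case by case on
graded Lie algebras, and reached elliptic solutions by evaluation homomorphisms
and summation of Fourier series. A universal twisted equation is studied in
\cite{CG}. In genus greater than one, Felder \cite{Fe} and Abedin \cite{Ab} work
with a parametrization of bundles by loop groups. Recently Yanagida \cite{Ya}
treated $\zeta=1$ by means of the distribution kernel of a homotopy for the
Dolbeault complex.

Our argument borrows three ideas. The use of poles and quasi-periodicities for
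the non-dynamical equation is classical \cite{BD,Ch}. The cancellation in
(\ref{W}) below, which makes a curvature-like expression quasi-periodic, occurs
in the proof by Felder and Wieczerkowski that their connection on conformal
blocks is flat \cite{FW}. That the $RLL$-relation follows from the Yang--Baxter
equation is known from the work of Li and Xu \cite{LX}.

The simplification lies in the treatment of the constant sections of the adjoint
bundle. They form the algebra $\ga$ of dynamical parameters. Poles and
quasi-periodicities leave a term with values in $\ga$ undetermined, and this is
the component for which the direct proof needs the degenerate Fay identity. We
never compute it. We work modulo $\ga$, and cyclic symmetry reduces what is left
to $[\ga,\ga]=0$. The only analytic input is the Fourier expansion of a periodic
entire function.

Sections 3 and 4 contain the definitions and Section 5 the proof. Section 6
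checks that our formulas are those of \cite{LOSZ}, and comments on one sign. No
statement of the papers discussed above is assumed. Throughout,
$\bfe(x)=\exp(2\pi ix)$.

\section{Characteristic classes and conformal groups}

Let $\iota:\clZ\to T=(\mC^*)^r$ be an embedding. The conformal group is
\[
CG=(G\times T)/\{(\zeta,\iota(\zeta)^{-1})\,:\,\zeta\in\clZ\}\,,\qquad
CG/T=G/\clZ\,.
\]
Let $V$ be a representation of $CG$ on which $T$ acts by a character $\chi$.
Then $\clZ\subset G$ acts on $V$ by the character $\phi_V=\chi\circ\iota$. Every
irreducible representation is of this kind. This includes the faithful ones and
the two half-spin representations considered in \cite{LOSZ}.

A bundle with a connected structure group over a compact Riemann surface
$\Sigma$ is topologically trivial over a disc and over its complement. So it is
given by a transition loop $g(t)$, $0\le t\le1$. We orient the circle so that the
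degree of a line bundle is the winding number of its loop. For a
$G/\clZ$-bundle, a lift of the loop to $G$ satisfies $\bar g(1)=\zeta\bar g(0)$,
and $\zeta\in\clZ\cong H^2(\Sigma,\clZ)$ is the characteristic class.

\begin{theor}
Let $\clE$ be a principal $CG$-bundle over $\Sigma$, let
$E(V)=\clE\times_{CG}V$, and let $\zeta$ be the characteristic class of
$\clE/T$. Then
\[
\phi_V(\zeta)=\bfe\bigl(-\deg E(V)/\dim V\bigr)\,.
\]
\end{theor}
\emph{Proof.}
Lift the transition loop $g(t)$ of $\clE$ to a path $(\bar g(t),s(t))$ in
$G\times T$. Then $\bar g(1)=\zeta\bar g(0)$. Since $g$ is closed,
$s(1)=\iota(\zeta)^{-1}s(0)$. Write $\chi(s(t))=\bfe(\theta(t))$ with continuous
$\theta$, so that $\bfe(\theta(1)-\theta(0))=\phi_V(\zeta)^{-1}$. The group $G$
has no non-trivial characters, hence $\det_Vg(t)=\bfe(\theta(t)\dim V)$. The
winding number of this loop is $\deg E(V)=(\theta(1)-\theta(0))\dim V$. $\Box$

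\section{Holomorphic bundles over elliptic curves}

\subsection*{Transition operators}

Let $\Gamma=\mZ+\tau\mZ$, ${\rm Im}\,\tau>0$. Let $\g$ be the Lie algebra of $G$,
with a non-degenerate invariant form $(\ ,\ )$, a Cartan subalgebra $\gH$, roots
$R$ and simple roots $\Pi$. Put $\kappa=\rho^\vee/h$, where $\rho^\vee$ is the
sum of the fundamental coweights and $h$ is the Coxeter number. The data for the
class $\zeta$ are $\clQ=\bfe(\kappa)$ and an element $\Lambda^0\in G$ of finite
order that normalizes $\gH$ and satisfies
\begin{equation}\label{comm}
\Lambda^0\clQ(\Lambda^0)^{-1}=\zeta\clQ\,.
\end{equation}

We recall the standard reason why $\Lambda^0$ exists (cf.\ \cite{Bou,LOSZ}).
Write $\zeta=\bfe(\xi)$ with a coweight $\xi$. The shift by $\xi$, followed by a
suitable element of the affine Weyl group, preserves the fundamental alcove. This
map permutes the affine simple roots. Hence it fixes $\kappa$, the only point
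where they all take the same value. Thus $\kappa+\xi\equiv\lambda\kappa$ modulo
the coroot lattice, for some $\lambda$ in the Weyl group. Every element of the
Weyl group has a lift of finite order \cite{Ti}, and such a lift of $\lambda$
satisfies (\ref{comm}).

\subsection*{The adjoint bundle}

The automorphisms $A=\Ad\clQ$ and $B=\Ad\Lambda^0$ commute, have finite order and
preserve the form. Let $\ga$ be the subalgebra fixed by both. It is called
$\tilde\gH_0$ in \cite{LOSZ}. Since $0<|\lan\kappa,\alpha\ran|<1$ for
$\alpha\in R$, we have $\ga\subset\gH$. So $\ga$ is abelian, and $A$, $B$,
$\ad\ga$ can be diagonalized together:
\[
\g=\bigoplus_c\g_c\,,\qquad c=(a,b,\beta)\in\mR/\mZ\times\mR/\mZ\times\ga^*\,,
\]
\[
A=\bfe(a)\,,\quad B=\bfe(-b)\,,\quad \ad H=\lan H,\beta\ran\quad
\text{on }\g_c\quad(H\in\ga)\,.
\]
The form pairs $\g_c$ only with $\g_{-c}$, and the summand with $c=0$ is $\ga$.
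Let $\gm=\ga^\perp$ be the sum of the other summands, and let $P$ be the
projector onto $\ga$ along $\gm$.

For $u\in\ga$ the transition operators $\clQ$ and $\Lambda^0\bfe(-u)$ define a
bundle of class $\zeta$ over $\mC/\Gamma$. Sections of its adjoint bundle obey
\begin{equation}\label{qp}
F(z+1)=AF(z)\,,\qquad F(z+\tau)=B_uF(z)\,,\qquad B_u=B\,\bfe(-\ad u)\,.
\end{equation}
Put $x_c=\lan u,\beta\ran+a\tau+b$. We assume that $x_c\notin\Gamma$ for all
$c\ne0$ occurring in $\g$. For $\beta=0$ this is automatic, so only a locally
finite set of hyperplanes in $\ga$ is excluded.

\begin{lem}\label{van}
An entire function $F:\mC\to\gm$ that satisfies (\ref{qp}) is zero.
\end{lem}
\emph{Proof.}
Let $F_c$ be the component in $\g_c$, $c\neq0$. The function $\bfe(-az)F_c(z)$
has period $1$ and is multiplied by $\bfe(-x_c)$ under $z\to z+\tau$. Its Fourier
coefficients therefore satisfy $(\bfe(n\tau)-\bfe(-x_c))f_n=0$. They vanish
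because $x_c\notin\Gamma$. $\Box$

\section{The Lax operator and the $r$-matrix}

\subsection*{The kernel}

Using the functions of Appendix A, define an operator $K(z)=K(u,z)$ on $\g$ by
\begin{equation}\label{K}
K(z)=\bfe(az)\,\phi(x_c,z)\ \text{ on }\g_c\ \ (c\neq0)\,,\qquad
K(z)=E_1(z)\ \text{ on }\ga\,.
\end{equation}
By (\ref{A1}) it does not depend on the choice of $a,b$ modulo $\mZ$. It commutes
with $\ad\ga$ and is holomorphic for $z\notin\Gamma$. Formulas
(\ref{A1})--(\ref{A3}), applied on each $\g_c$, give
\begin{gather}
K(z)=z^{-1}\,{\rm Id}+(\text{holomorphic at }z=0)\,,\label{K1}\\
K(z+1)=AK(z)\,,\qquad K(z+\tau)=B_u\bigl(K(z)-2\pi iP\bigr)\,,\label{K2}\\
(K(z)X,Y)=-(X,K(-z)Y)\,.\label{K3}
\end{gather}
For $X\in\g$ we write $\p_X$ for the derivative in $u$ along $PX$. In particular
$\p_X=0$ for $X\in\gm$.

\subsection*{The main statement}

The phase space has coordinates $u,v\in\ga$ and $S\in\g$. The non-zero brackets
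are
\begin{equation}\label{PB}
\{(v,X),f(u)\}=\p_Xf\,,\qquad \{(S,X),(S,Y)\}=(S,[X,Y])\,.
\end{equation}
One may restrict $S$ to any orbit. Let $\Omega\in\g\otimes\g$ be the tensor
inverse to the form, and put
\[
\boxed{\;L(z)=v+K(z)S\,,\qquad r(z)=(K(z)\otimes1)\,\Omega\,.\;}
\]
Thus $(r(z),X\otimes Y)=(X,K(z)Y)$. Write $K_{ij}=K(z_i-z_j)$, and let $r_{ij}$
be $r(z_i-z_j)$ placed in the factors $i,j$. By (\ref{K3}), $r_{ji}=-r_{ij}$.
Choose an orthonormal basis $e_s$ of $\ga$, let $\p_s=\p_{e_s}$, and let
$e_s^{(j)}$ be $e_s$ placed in the factor $j$.

\begin{theor}\label{main}
The following holds for every $G$ and every $\zeta\in\clZ$.\\
$\bullet$ The $r$-matrix satisfies the classical dynamical Yang--Baxter equation
\begin{equation}\label{YB}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]
+\sum_s\bigl(e_s^{(3)}\p_sr_{12}-e_s^{(2)}\p_sr_{13}+e_s^{(1)}\p_sr_{23}\bigr)=0\,.
\end{equation}
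$\bullet\bullet$ The Lax operator satisfies the $RLL$-relation
\begin{equation}\label{RLL}
\{L(z)\otimes1,1\otimes L(w)\}=[L(z)\otimes1+1\otimes L(w),\,r(z-w)]-\p_Sr(z-w)\,.
\end{equation}
\end{theor}

\section{The proof of the $r$-matrix relations}

\subsection*{The Yang--Baxter equation}

Let $z_1,z_2,z_3$ be distinct modulo $\Gamma$. Since $r_{ji}=-r_{ij}$, the left
side of (\ref{YB}) is the cyclic sum of
$[r_{12},r_{13}]+\sum_se_s^{(3)}\p_sr_{12}$. Its pairing with
$X_1\otimes X_2\otimes X_3$ is
\begin{equation}\label{C}
C=\sum_{\text{cyclic}}\Bigl((X_1,[K_{12}X_2,K_{13}X_3])+(X_1,\p_{X_3}K_{12}X_2)\Bigr)\,,
\end{equation}
where the pairs $(X_j,z_j)$ are permuted cyclically. We have to show that $C=0$.

If all $X_j$ lie in $\ga$, every term is zero, because $\ga$ is abelian and $K$
acts on it by a scalar independent of $u$. By linearity and cyclic symmetry it
remains to treat $X_1\in\gm$, with $X_2,X_3$ arbitrary.

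In this case $\p_{X_1}=0$. The invariance of the form and (\ref{K3}) turn the
other five terms into $C=(X_1,F(z_1))$, where
\begin{gather*}
F(z)=W(z)-K(z-z_2)[X_2,K_{23}X_3]-K(z-z_3)[K_{32}X_2,X_3]\,,\\
W=[Y_2,Y_3]+\p_{X_3}Y_2-\p_{X_2}Y_3\,,\qquad Y_j(z)=K(z-z_j)X_j\,.
\end{gather*}

\emph{Poles.} By (\ref{K1}) the derivative terms of $W$ are regular at $z_2$ and
$z_3$. The commutator has at most simple poles there, with residues
$[X_2,K_{23}X_3]$ and $[K_{32}X_2,X_3]$. These are exactly the poles subtracted
in $F$. So $F$ is regular at $z_2$ and $z_3$.

\emph{Quasi-periodicities.} Clearly $F(z+1)=AF(z)$. Put $H_j=2\pi iPX_j$. Then
$Y_j(z+\tau)=B_u(Y_j(z)-H_j)$ by (\ref{K2}), and $\p_{X_j}B_u=-B_u\ad H_j$. Since
$[H_2,H_3]=0$,
\begin{equation}\label{W}
B_u^{-1}W(z+\tau)=W(z)-[H_2,Y_3]-[Y_2,H_3]-[H_3,Y_2]+[H_2,Y_3]=W(z)\,.
\end{equation}
The other two terms of $F$ obey the same law modulo $\ga$, again by (\ref{K2}).

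Thus the $\gm$-component of $F$ satisfies (\ref{qp}). Its poles can lie only in
$\{z_2,z_3\}+\Gamma$, so it has none. By Lemma \ref{van} it is zero, and
$C=(X_1,F(z_1))=0$. $\Box$

\subsection*{The $RLL$-relation}

Take $(z_1,z_2,z_3)=(z,w,0)$ and $X_3=S$. For $j=1,2$ we have
\[
(L(z_j),X_j)=(v,X_j)+(X_j,K_{j3}S)=(v,X_j)-(S,K_{3j}X_j)\,.
\]
By (\ref{PB}), the left side of (\ref{RLL}) paired with $X_1\otimes X_2$ is
\[
(S,[K_{31}X_1,K_{32}X_2])+(X_2,\p_{X_1}K_{23}S)+(S,\p_{X_2}K_{31}X_1)\,.
\]
These are three of the six terms of $C$. On the right side $v$ drops out, since
$K$ commutes with $\ad v$. The rest, paired with $X_1\otimes X_2$, is
\[
-(X_1,[K_{12}X_2,K_{13}S])-(X_2,[K_{23}S,K_{21}X_1])-(X_1,\p_SK_{12}X_2)\,.
\]
These are the other three terms with the opposite sign. So (\ref{RLL}) is again
the identity $C=0$. Theorem \ref{main} is proved. $\Box$

\subsection*{Poisson reduction}

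The function $PS$ is the moment map for the action of $\exp\ga$ on $S$. The
reduced phase space is the quotient of $\{PS=0\}$ by this action.

\begin{cor}
For $PS=0$ the Lax operator satisfies (\ref{qp}), and the last term of
(\ref{RLL}) vanishes. For invariant polynomials $p,q$ on $\g$, the functions
$p(L(z))$ and $q(L(w))$ descend to the reduced phase space and commute there.
\end{cor}
\emph{Proof.}
The first claim follows from (\ref{K2}) and the definition of $\p_S$. The group
$\exp\ga$ acts on $L$ by conjugation, so the functions descend. Pair (\ref{RLL})
with $\nabla p(L(z))\otimes\nabla q(L(w))$. The commutator contributes nothing,
because $[\nabla p(L),L]=[\nabla q(L),L]=0$. $\Box$

\begin{rem}\rm
Conversely, (\ref{RLL}) determines the brackets (\ref{PB}), since the
differentials of the functions $(L(z),X)$ span the cotangent space at a generic
point. Indeed, let $\delta L(z)\equiv0$. The residue gives $\delta S=0$, and then
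the $\ga$-component gives $\delta v=0$. What is left is
$\p_{\delta u}K(z)S\equiv0$. If $S$ has a non-zero component in each $\g_c$, this
forces $\ad\delta u=0$, that is $\delta u=0$.
\end{rem}

\section{Explicit form in the GS-basis}

This section only translates the notation. Let $B^l=1$ and $\omega=\bfe(1/l)$.
The operator $\pi_k=\frac1l\sum_{m=0}^{l-1}\omega^{mk}B^m$ projects onto the
eigenspace $B=\omega^{-k}$, and its adjoint is $\pi_{-k}$. Identify $\gH^*$ with
$\gH$. Take root vectors with $(E_\alpha,E_{-\alpha})=2/|\alpha|^2$, and let
$\{\hat\alpha\}$ be the basis of $\gH$ dual to $\Pi$. The generators and
coordinates of \cite[Section 7]{LOSZ} are
\[
\gt^k_\alpha=\sqrt l\,\pi_kE_\alpha\,,\qquad
\bar\gh^k_\alpha=\sqrt l\,\pi_k\alpha\,,\qquad
\bar\gH^k_\alpha=\sqrt l\,\pi_k\hat\alpha\,,
\]
\[
S^{\gL,k}_\alpha=(S,\gt^k_\alpha)\,,\quad
\bar S^{\gh,k}_\alpha=(S,\bar\gh^k_\alpha)\,,\quad
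\bar S^{\gH,k}_\alpha=(S,\bar\gH^k_\alpha)\,,\quad
\bar v^{\gH}_\alpha=(v,\bar\gH^0_\alpha)\,.
\]
The table of Poisson brackets given there is (\ref{PB}) in these coordinates. The
root vectors are taken there with $BE_\alpha=E_{\lambda\alpha}$; we do not need
this normalization.

The vector $\gt^k_\alpha$ lies in $\g_c$ with
$c=(\lan\kappa,\alpha\ran,k/l,\alpha|_\ga)$. The Cartan generators with upper
index $k$ lie in $\g_c$ with $c=(0,k/l,0)$. So $K(z)$ acts on them by
\[
\varphi^k_\alpha(z)=\bfe(\lan\kappa,\alpha\ran z)\,
\phi\Bigl(\lan u+\kappa\tau,\alpha\ran+\frac kl,z\Bigr)\,,\qquad
\varphi^k_0(z)=\phi\Bigl(\frac kl,z\Bigr)\ \ (k\ne0)\,,\qquad\varphi^0_0=E_1\,.
\]
We have $\Omega=\sum_k(\pi_k\otimes\pi_{-k})\Omega$. Expanding $\Omega$ in the
root vectors and the dual bases of $\gH$, and omitting zero generators, we find
\begin{align*}
l\,r(z)&=\sum_{k=0}^{l-1}\Bigl(\sum_{\alpha\in R}\frac{|\alpha|^2}2\,
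\varphi^k_\alpha(z)\,\gt^k_\alpha\otimes\gt^{-k}_{-\alpha}
+\sum_{\alpha\in\Pi}\varphi^k_0(z)\,\bar\gH^k_\alpha\otimes\bar\gh^{-k}_\alpha\Bigr)\,,\\
l\,L(z)&=\sum_{\alpha\in\Pi}\bar v^{\gH}_\alpha\,\bar\gh^0_\alpha
+\sum_{k=0}^{l-1}\Bigl(\sum_{\alpha\in R}\frac{|\alpha|^2}2\,
\varphi^k_\alpha(z)\,S^{\gL,-k}_{-\alpha}\,\gt^k_\alpha
+\sum_{\alpha\in\Pi}\varphi^k_0(z)\,\bar S^{\gH,-k}_\alpha\,\bar\gh^k_\alpha\Bigr)\,.
\end{align*}
These are the $r$-matrix and the Lax operator of \cite[Section 7]{LOSZ}. Let
$\p_1$ denote the derivative in the first argument of $\phi$. Since
$\bar\gh^0_\alpha=\sqrt l\,P\alpha$,
\[
l^2\,\p_Xr(z)=\frac{\sqrt l}2\sum_{k=0}^{l-1}\sum_{\alpha\in R}|\alpha|^2\,
(X,\bar\gh^0_\alpha)\,\p_1\varphi^k_\alpha(z)\;\gt^k_\alpha\otimes\gt^{-k}_{-\alpha}\,.
\]
For $X=S$ this is the anomalous term subtracted in Proposition 7.1 of
\cite{LOSZ}. For $X=e_s$ it gives the dynamical terms of Proposition 7.2. Thus
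these two propositions are (\ref{RLL}) and (\ref{YB}) multiplied by $l^2$.

\begin{rem}\rm
In Proposition 7.2 of \cite{LOSZ} the sum of the dynamical terms is printed with
a minus sign. With $\p_1$ as above, which is the meaning required in Proposition
7.1, the sign must be plus, as in (\ref{YB}) and in \cite{EV}. The printed sign is
the right one if the derivative is taken in $\tilde u=-u$, the variable used in
Section 6 of \cite{LOSZ}.
\end{rem}

\appendix
\section{Appendix. Elliptic functions}

Let $\vartheta$ be the odd theta function. It is entire, has simple zeros exactly
on $\Gamma$, and satisfies $\vartheta(z+1)=-\vartheta(z)$ and
$\vartheta(z+\tau)=-\bfe(-z-\tau/2)\vartheta(z)$. Put
\[
\phi(x,z)=\frac{\vartheta'(0)\,\vartheta(x+z)}{\vartheta(x)\,\vartheta(z)}\,,\qquad
E_1(z)=\frac{\vartheta'(z)}{\vartheta(z)}\,.
\]
For $x\notin\Gamma$ both functions are holomorphic in $z\notin\Gamma$ and have a
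simple pole with residue $1$ at $z=0$. Directly from the definitions,
\begin{gather}
\phi(x,z)=\phi(z,x)\,,\quad\phi(x,z+1)=\phi(x,z)\,,\quad
\phi(x,z+\tau)=\bfe(-x)\,\phi(x,z)\,,\label{A1}\\
E_1(z+1)=E_1(z)\,,\qquad E_1(z+\tau)=E_1(z)-2\pi i\,,\label{A2}\\
\phi(-x,-z)=-\phi(x,z)\,,\qquad E_1(-z)=-E_1(z)\,.\label{A3}
\end{gather}

{\small
\begin{thebibliography}{99}

\bibitem{Ab} R.~Abedin, \emph{The $r$-matrix structure of Hitchin systems via
loop group uniformization}, arXiv:2401.01327.

\bibitem{BD} A.~Belavin, V.~Drinfeld, \emph{Solutions of the classical
Yang--Baxter equation for simple Lie algebras}, Funct. Anal. Appl. 16 (1982),
159--180.

\bibitem{Bou} N.~Bourbaki, \emph{Lie Groups and Lie Algebras}, Chapter VI, \S2.

\bibitem{CG} D.~Calaque, M.~Gonzalez, \emph{On the universal ellipsitomic KZB
connection}, arXiv:1908.03887.

\bibitem{Ch} I.~Cherednik, \emph{Definition of $\tau$-functions for generalized
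affine Lie algebras}, Funct. Anal. Appl. 17 (1983).

\bibitem{ES} P.~Etingof, O.~Schiffmann, \emph{Twisted traces of intertwiners for
Kac--Moody algebras and classical dynamical $r$-matrices corresponding to
generalized Belavin--Drinfeld triples}, arXiv:math/9908115.

\bibitem{EV} P.~Etingof, A.~Varchenko, \emph{Geometry and classification of
solutions of the classical dynamical Yang--Baxter equation},
arXiv:q-alg/9703040.

\bibitem{FP} L.~Feh\'er, B.G.~Pusztai, \emph{Generalizations of Felder's elliptic
dynamical $r$-matrices associated with twisted loop algebras of self-dual Lie
algebras}, arXiv:math/0109132.

\bibitem{Fe} G.~Felder, \emph{The KZB equations on Riemann surfaces},
arXiv:hep-th/9609153.

\bibitem{FW} G.~Felder, C.~Wieczerkowski, \emph{Conformal blocks on elliptic
curves and the Knizhnik--Zamolodchikov--Bernard equations},
arXiv:hep-th/9411004.

\bibitem{LOSZ} A.~Levin, M.~Olshanetsky, A.~Smirnov, A.~Zotov,
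\emph{Characteristic classes and integrable systems. General construction},
arXiv:1006.0702. Published as \emph{Characteristic classes and Hitchin systems.
General construction}, Comm. Math. Phys. 316 (2012), 1--44.

\bibitem{LX} L.-C.~Li, P.~Xu, \emph{Integrable spin Calogero--Moser systems},
arXiv:math/0105162.

\bibitem{Ti} J.~Tits, \emph{Normalisateurs de tores. I}, J. Algebra 4 (1966),
96--116.

\bibitem{Ya} S.~Yanagida, \emph{Elliptic dynamical $r$-matrices and Maillet
brackets from four-dimensional Chern--Simons theory}, arXiv:2612.41173.

\end{thebibliography}
}

\end{document}
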